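\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Smooth densities for the stochastic heat equation by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mueller and Nualart on the smoothness
of the density for a semilinear heat equation driven by space-time white noise.
The linearized equation is solved by a conditional expectation of a parabolic
Anderson model, and that model is an Ornstein--Uhlenbeck average of the same
model with stronger noise. Negative moments of all orders then follow from a
second moment bound, by Jensen's inequality and reverse hypercontractivity.
\end{abstract}

\section{Introduction}

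Let $u$ solve the stochastic heat equation
\begin{equation}
\frac{\partial u}{\partial t}=\frac{\partial^2u}{\partial x^2}
+b(t,x,u)+\sigma(t,x,u)\frac{\partial^2W}{\partial t\partial x} \label{she}
\end{equation}
on $[0,1]$, with Dirichlet boundary conditions and initial value $u_0$.
Suppose that $\sigma(0,y_0,u_0(y_0))\neq0$ at some point $y_0\in(0,1)$.

Under this condition Pardoux and Zhang \cite{PZ} showed that $u(t,x)$ has a
density for $t>0$ and $0<x<1$. Bally and Pardoux \cite{BP} treated smoothness
for Neumann conditions, on the set where $\sigma$ does not vanish. Mueller and
Nualart \cite{MN} proved that the density in \cite{PZ} is smooth if the
coefficients are smooth and $u_0$ is H\"older continuous. Their main step is
that the linear equation with bounded adapted coefficients has negative moments
of all orders. It rests on a pathwise comparison theorem, a large deviation
estimate and a sequence of stopping times. Chen, Hu and Nualart \cite{CHN}
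refined this method on the real line, and also obtained bounds for the infimum
over a compact set. For a constant noise coefficient, the parabolic Anderson
model, negative moments can be derived from Gaussian concentration
(Moreno Flores \cite{MF}, Hu and L\^e \cite{HL}). For related polymer models they
also follow from Ehrhard's inequality (Liu and Xie \cite{LX}, using \cite{Ch}).
These Gaussian arguments use the convexity of the logarithm of the solution as a
function of the noise, which is not available for adapted coefficients.

The purpose of this note is to prove both theorems of \cite{MN} without
pathwise comparison, large deviations or stopping times. We add an independent
noise to the linear equation so that the total noise has constant intensity.
Averaging over the added noise gives back the original solution, so Jensen's
inequality and Girsanov's theorem reduce the problem to the parabolic Anderson
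model. For that model, lowering the intensity amounts to applying the
Ornstein--Uhlenbeck operator, and this operator produces negative moments.
The resulting bound covers Dirac initial data, so it applies to the Malliavin
derivative point by point. This removes the perturbation argument in the last
section of \cite{MN}, and with it the H\"older condition on $u_0$.

The ingredients are classical, and only their use for this problem is, as far as
we know, new. Adding independent noise is a familiar way to prove convex
ordering; moment comparisons between stochastic heat equations were obtained
through lattice approximations in \cite{JKM,CK}. Lemma \ref{fk} is a form of the
Feynman--Kac formula (compare \cite{BC}), related to the strong positivity of
Nualart and Zakai (see \cite[Section 3]{La}). Lemma \ref{rev} is due to Borell
\cite{Bo}, and we prove it by Neveu's martingale method \cite{Ne}. Forward
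hypercontractivity was applied to positive moments of the parabolic Anderson
model by L\^e \cite{Le}. All three lemmas below are proved in full.

\section{Preliminaries}

Let $W$ be a white noise on $[0,\infty)\times[0,1]$ relative to a filtration
$(\mathcal F_t)$, which may be larger than the one it generates. Stochastic
integrals are those of Walsh \cite{Wa}. We take integrands to be predictable;
this is no restriction, since a bounded measurable adapted field agrees almost
everywhere with a predictable one. The Dirichlet heat kernel $G_t(x,y)$ is
symmetric, is continuous and strictly positive for $t>0$ and $x,y\in(0,1)$, and
satisfies
\[
G_t(x,y)\le t^{-1/2},\qquad \int_0^1G_t(x,y)\,dy\le1 .
\]

We assume that $u_0$ is continuous with $u_0(0)=u_0(1)=0$, and that the
coefficients satisfy the following condition.
\begin{itemize}
\item[(A)] The functions $b$ and $\sigma$ are measurable, and infinitely
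differentiable in $u$. Their values at $u=0$, and each of their derivatives in
$u$ of order at least one, are bounded on bounded time intervals.
\end{itemize}
Equation (\ref{she}) means
\begin{align}
u(t,x)={}&\int_0^1G_t(x,y)u_0(y)\,dy
+\int_0^t\!\int_0^1G_{t-s}(x,y)\,b(s,y,u(s,y))\,dy\,ds\notag\\
&+\int_0^t\!\int_0^1G_{t-s}(x,y)\,\sigma(s,y,u(s,y))\,W(ds,dy). \label{mild}
\end{align}
It has a unique solution. The Picard iterates converge to it in every
$L^q(\Omega)$, with moments bounded uniformly on $[0,T]\times[0,1]$
(see \cite{Wa}).

We also need the linear equation
\begin{equation}
\frac{\partial v}{\partial t}=\frac{\partial^2v}{\partial x^2}
+Bv+Hv\frac{\partial^2W}{\partial t\partial x},\qquad v(0,\cdot)=\mu, \label{lin}
\end{equation}
with Dirichlet conditions. Here $\mu$ is a probability measure on $(0,1)$, and
$B,H$ are predictable fields bounded in absolute value by a constant $K>0$ on
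$[0,T]\times[0,1]$. Its mild form is $v=g+\Lambda v$, where
$g(t,x)=\int G_t(x,y)\mu(dy)>0$ and
\[
\Lambda f(t,x)=\int_0^t\!\int_0^1G_{t-s}(x,y)f(s,y)
\big[B(s,y)\,dy\,ds+H(s,y)\,W(ds,dy)\big].
\]
For $t\le T$, the isometry and the Cauchy--Schwarz inequality give
\begin{equation}
E|\Lambda f(t,x)|^2\le C\int_0^t(t-s)^{-1/2}\int_0^1G_{t-s}(x,y)\,
E|f(s,y)|^2\,dy\,ds. \label{iso}
\end{equation}
Since $g(s,y)^2\le s^{-1/2}g(s,y)$, induction and the semigroup property yield
\[
E|\Lambda^kg(t,x)|^2\le
\frac{C^k\pi^{(k+1)/2}}{\Gamma((k+1)/2)}\,t^{(k-1)/2}g(t,x).
\]
Hence (\ref{lin}) is solved by a series converging in $L^2(\Omega)$:
\begin{equation}
v=\sum_{k\ge0}\Lambda^kg,\qquad E[v(t,x)^2]\le C_{K,T}\,t^{-1/2}g(t,x).
\label{series}
\end{equation}
Integrating (\ref{iso}) in $x$ and applying Gronwall's lemma shows uniqueness
among fields with $E\int_0^T\!\int_0^1v^2<\infty$.

Finally, $D$ denotes the Malliavin derivative with respect to $W$, and $\|DF\|$
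is the norm of $DF$ in $L^2([0,\infty)\times[0,1])$. The space $\mathbb D^{k,q}$,
with norm $\|\cdot\|_{k,q}$, consists of the variables whose derivatives of order
$0,\dots,k$ have finite $q$th moments, and
$\mathbb D^\infty=\bigcap_{k,q}\mathbb D^{k,q}$. We use the usual criterion
\cite[Section 2.1]{Nu}.

\begin{theorem}\label{crit}
If $F\in\mathbb D^\infty$ and $E[\|DF\|^{-p}]<\infty$ for every $p>0$, then $F$
has an infinitely differentiable density.
\end{theorem}

\section{Negative moments}

For $p>0$ we set $z^{-p}=+\infty$ when $z\le0$. Then $z\mapsto z^{-p}$ is convex
and lower semicontinuous on $\mathbb R$, and a finite negative moment implies
strict positivity.

\begin{theorem}\label{neg}
Let $v$ solve (\ref{lin}) and let $p>0$. There is a constant $C$, depending only
on $p$, $K$ and $T$, such that for $0<t\le T$ and $0<x<1$,
\[
E\big[v(t,x)^{-p}\big]\le C\,t^{-p/2}g(t,x)^{-2p}.
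\]
\end{theorem}

If $u_0\ge0$ is continuous and not identically zero, the choice
$\mu(dy)=u_0(y)\,dy/\int u_0$ gives Theorem 2 of \cite{MN}.

Fix $(t,x)$. For a constant $\kappa>0$, let $Z_\kappa$ be the value at $(t,x)$ of
the solution of (\ref{lin}) with $B=0$ and $H=\kappa$. In this case
(\ref{series}) is the Wiener chaos expansion
\begin{equation}
Z_\kappa=g(t,x)+\sum_{k\ge1}\kappa^k\int_{0<s_1<\dots<s_k<t}
q_k\;W(ds_1,dy_1)\cdots W(ds_k,dy_k), \label{chaos}
\end{equation}
where $q_k=g(s_1,y_1)G_{s_2-s_1}(y_2,y_1)\cdots G_{t-s_k}(x,y_k)$. In particular,
the law of $Z_\kappa$ does not depend on the choice of white noise. The first
lemma removes the random coefficients.

\begin{lemma}\label{cond}
$E[v(t,x)^{-p}]\le e^{t/2}\,\big(E[Z_K^{-2p}]\big)^{1/2}$.
\end{lemma}

\begin{proof}
Take a white noise $W'$ on a second space $(\Omega',P')$. We work on the product
space, with the product filtration and $\bar P=P\otimes P'$, and write $E'$ for
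integration over $\Omega'$. By L\'evy's characterization,
\[
\widetilde W(ds,dy)=K^{-1}\Big[H\,W(ds,dy)+\sqrt{K^2-H^2}\;W'(ds,dy)\Big]
\]
is a white noise. Let $\widetilde\Lambda$ be the operator $\Lambda$ with
$K\widetilde W$ in place of $HW$, and put
$Z=\sum_k\widetilde\Lambda^kg(t,x)$.

Every square integrable predictable field $\phi$ on the product space satisfies
\[
E'\!\int\phi\,dW=\int(E'\phi)\,dW,\qquad E'\!\int\phi\,dW'=0 .
\]
This is immediate for elementary $\phi$, and extends by the isometry. Since $B$
and $H$ do not depend on $\omega'$, it follows that
$E'\widetilde\Lambda f=\Lambda E'f$. Thus $E'\widetilde\Lambda^kg=\Lambda^kg$
for all $k$, and
\[
v(t,x)=E'Z .
\]
Jensen's inequality now gives $E[v(t,x)^{-p}]\le E_{\bar P}[Z^{-p}]$.

Next we absorb the drift in the noise. By Girsanov's theorem,
$\widehat W(ds,dy)=\widetilde W(ds,dy)+K^{-1}B\,dy\,ds$ is a white noise on
$[0,t]\times[0,1]$ under the equivalent probability $Q$ given by
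\[
R=\frac{d\bar P}{dQ}=\exp\left(\int_0^t\!\int_0^1\frac BK\,d\widehat W
-\frac12\int_0^t\!\int_0^1\frac{B^2}{K^2}\,dy\,ds\right).
\]
As $|B|\le K$, we have $E_Q[R^2]\le e^t$. Moreover
$\widetilde\Lambda f(t,x)=K\int G_{t-s}(x,y)f(s,y)\widehat W(ds,dy)$, so the
series defining $Z$ is (\ref{chaos}) with $\kappa=K$ and noise $\widehat W$.
Stochastic integrals and limits in probability are unchanged by an equivalent
change of measure. Hence $Z$ has under $Q$ the law of $Z_K$, and the
Cauchy--Schwarz inequality applied to $E_{\bar P}[Z^{-p}]=E_Q[RZ^{-p}]$ finishes
the proof.
\end{proof}

The second lemma shows how $Z_\kappa$ depends on $\kappa$. Let $(e_i)$ be an
orthonormal basis of $L^2([0,t]\times[0,1])$ made of continuous functions, and
let $\zeta=(\int e_1\,dW,\dots,\int e_n\,dW)$. This is a standard normal vector
in $\mathbb R^n$.

\begin{lemma}\label{fk}
There is a compactly supported positive measure $\nu_n$ on $\mathbb R^n$, of mass
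$g(t,x)$, such that for all $\kappa>0$
\[
E[Z_\kappa\mid\zeta]=F_\kappa(\zeta),\qquad\text{where}\quad
F_\kappa(z)=\int e^{\kappa\,\ell\cdot z-\kappa^2|\ell|^2/2}\,\nu_n(d\ell).
\]
\end{lemma}

\begin{proof}
Consider Brownian motion with generator $\partial_x^2$. Let $p_t$ be its heat
kernel on $\mathbb R$, and $P^{y,x}$ the law of its bridge from $y$ to $x$ in
time $t$. The measure on paths
\[
\nu(d\gamma)=\mathbf 1_{\{0<\gamma_s<1\text{ for all }s\le t\}}
\int\mu(dy)\,p_t(x-y)\,P^{y,x}(d\gamma)
\]
has mass $g(t,x)$, and under it $(\gamma_{s_1},\dots,\gamma_{s_k})$ has density
$q_k$. Let $\nu_n$ be the image of $\nu$ under the bounded map
$\gamma\mapsto\big(\int_0^te_i(s,\gamma_s)\,ds\big)_{i\le n}$.

For $\lambda\in\mathbb R^n$ put $h=\sum_i\lambda_ie_i$ and
$\mathcal E_\lambda=e^{\lambda\cdot\zeta-|\lambda|^2/2}$. The expansion of
$\mathcal E_\lambda$ in iterated integrals has kernels $\prod_jh(s_j,y_j)$. So by
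(\ref{chaos}) and the isometry,
\[
E[Z_\kappa\mathcal E_\lambda]
=\sum_{k\ge0}\frac{\kappa^k}{k!}\int\Big(\int_0^th(s,\gamma_s)\,ds\Big)^k\nu(d\gamma)
=\int e^{\kappa\lambda\cdot\ell}\,\nu_n(d\ell)
=E[F_\kappa(\zeta)\mathcal E_\lambda].
\]
The variables $\mathcal E_\lambda$ span a dense subspace of the square integrable
functions of $\zeta$, and the lemma follows.
\end{proof}

For $0<\rho<1$ define the Ornstein--Uhlenbeck operator by
$T_\rho F(z)=E[F(\rho z+\sqrt{1-\rho^2}\,\zeta)]$. The last lemma is a case of
Borell's reverse hypercontractive inequality.

\begin{lemma}\label{rev}
Let $r>0$ and $\rho^2=1/(2+2r)$. If $F:\mathbb R^n\to(0,\infty)$ and
$E[F(\zeta)^2]<\infty$, then
\[
\big(E[T_\rho F(\zeta)^{-r}]\big)^{1/r}\le\big(E[F(\zeta)^{1/2}]\big)^{-2}
\le\frac{E[F(\zeta)^2]}{(E[F(\zeta)])^3}.
\]
\end{lemma}

\begin{proof}
The second inequality is H\"older's, applied to $F=F^{1/3}F^{2/3}$. For the first
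we may assume that $F$ is bounded above and away from zero: otherwise replace $F$
by $\min(F,j)+\varepsilon$, and let $j\to\infty$ and then $\varepsilon\to0$.

Let $X,X'$ be independent standard Brownian motions in $\mathbb R^n$. Put
$Y=\rho X+\sqrt{1-\rho^2}X'$ and $V=T_\rho F(X_1)=E[F(Y_1)\mid X]$. Let $M$ be the
martingale of the filtration of $X$ with $M_1=V^{-r}$, and $N$ the martingale of
the filtration of $Y$ with $N_1=F(Y_1)^{1/2}$. By martingale representation,
$dM=M\alpha\cdot dX$ and $dN=N\beta\cdot dY$ for some predictable $\alpha,\beta$.
Set $a=1+1/r$, so that $a(a-1)/2=a^2\rho^2$. By It\^o's formula in the filtration
of $(X,X')$, the drift of $M^aN^2$ is
\[
M^aN^2\Big(\frac{a(a-1)}2|\alpha|^2+2a\rho\,\alpha\cdot\beta+|\beta|^2\Big)
=M^aN^2\,|a\rho\,\alpha+\beta|^2\ge0 .
\]
Being bounded, $M^aN^2$ is a submartingale. Therefore
\[
\big(E[V^{-r}]\big)^{1+1/r}\big(E[F(Y_1)^{1/2}]\big)^2
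\le E[V^{-r-1}F(Y_1)]=E[V^{-r}],
\]
which is the first inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Take $r=2p$, $\rho$ as in Lemma \ref{rev}, and $L=K/\rho$. A Gaussian integration
in the formula of Lemma \ref{fk} shows that $F_K=T_\rho F_L$. Also $F_L>0$,
$E[F_L(\zeta)]=g(t,x)$, and by (\ref{series})
\[
E[F_L(\zeta)^2]\le E[Z_L^2]\le C_{L,T}\,t^{-1/2}g(t,x).
\]
Hence Lemma \ref{rev} gives, for every $n$,
\[
E\big[F_K(\zeta)^{-2p}\big]\le\big(C_{L,T}\,t^{-1/2}g(t,x)^{-2}\big)^{2p}.
\]
As $n\to\infty$, the martingale $F_K(\zeta)=E[Z_K\mid\zeta]$ converges almost
surely to $Z_K$. By Fatou's lemma $E[Z_K^{-2p}]$ obeys the same bound, and
Lemma \ref{cond} completes the proof.
\end{proof}

\section{Smoothness of the density}

We first recall two standard facts about the solution of (\ref{mild}) under (A).
Neither uses any nondegeneracy.

The first is that $u(t,x)\in\mathbb D^\infty$. Since \cite{BP} works with Neumann
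conditions, we give the argument. Let $k\ge1$ and $q\ge2$, let $\phi$ be
predictable, and let $f$ be $b(s,y,\cdot)$ or $\sigma(s,y,\cdot)$ with $s\le T$.
Then
\begin{align*}
\Big\|\int\phi\,dW\Big\|_{k,q}^2&\le C\int\|\phi(s,y)\|_{k,q}^2\,dy\,ds,\\
\|f(F)\|_{k,q}&\le C\|F\|_{k,q}+C\big(1+\|F\|_{k-1,kq}\big)^k .
\end{align*}
The first bound follows from Burkholder's inequality in Hilbert space, because
$D^j\int\phi\,dW$ is $\int D^j\phi\,dW$ plus $j$ times the symmetrization of
$D^{j-1}\phi$. The second follows from the chain rule and H\"older's inequality.
Suppose that the Picard iterates $u_n$ are bounded in each norm of order $k-1$,
uniformly in $n$ and on $[0,T]\times[0,1]$. Then
$a_n(t)=\sup_x\|u_n(t,x)\|_{k,q}^2$ satisfies
$a_{n+1}(t)\le C+C\int_0^t(t-s)^{-1/2}a_n(s)\,ds$, so it too is bounded uniformly.
By induction this holds for all $k$ and $q$. An $L^q$ limit of a sequence bounded
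in $\mathbb D^{k,q}$ lies in $\mathbb D^{k,q}$ \cite[Lemma 1.5.3]{Nu}, which proves
the claim.

The second fact comes from differentiating (\ref{mild}); see \cite{PZ} or
\cite[Section 2.4]{Nu}. For almost every $(\theta,\xi)$, the field
$D_{\theta,\xi}u$ solves, after time $\theta$, the linear equation with
coefficients
\[
B=\frac{\partial b}{\partial u}(s,y,u(s,y)),\qquad
H=\frac{\partial\sigma}{\partial u}(s,y,u(s,y))
\]
and initial value $\sigma(\theta,\xi,u(\theta,\xi))\delta_\xi$. Let
$S_{\theta,\xi}$ solve the same equation with initial value $\delta_\xi$ at time
$\theta$. The factor $\sigma(\theta,\xi,u(\theta,\xi))$ is
$\mathcal F_\theta$-measurable. Applying uniqueness on the events where it is
bounded, we obtain, for almost every $(\theta,\xi)\in(0,t)\times(0,1)$,
\begin{equation}
D_{\theta,\xi}u(t,x)=\sigma(\theta,\xi,u(\theta,\xi))\,S_{\theta,\xi}(t,x)
\quad\text{a.s.} \label{factor}
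\end{equation}

The next statement contains Theorem 5 of \cite{MN}.

\begin{theorem}\label{main}
Assume (A), and let $u_0$ be continuous with $u_0(0)=u_0(1)=0$. Suppose that for
some $y_0\in(0,1)$ the function $\sigma$ is continuous and nonzero at the point
$(0,y_0,u_0(y_0))$. Then $u(t,x)$ has an infinitely differentiable density for
every $t>0$ and $x\in(0,1)$.
\end{theorem}

\begin{proof}
Fix $(t,x)$ and $p\ge1$. Put $m(\theta,\xi)=\int_0^1G_\theta(\xi,y)u_0(y)\,dy$,
which tends to $u_0(y_0)$ as $(\theta,\xi)\to(0,y_0)$. We can therefore choose
$\delta>0$, $\varepsilon_0\in(0,t/2)$ and a compact interval $I\subset(0,1)$ of
positive length such that
\[
|\sigma(\theta,\xi,z)|\ge\delta\quad\text{whenever}\quad
0<\theta\le\varepsilon_0,\quad\xi\in I,\quad|z-m(\theta,\xi)|\le\delta .
\]
For $(\theta,\xi)\in(0,\varepsilon_0]\times I$ we have
\[
E|u(\theta,\xi)-m(\theta,\xi)|^{4p}\le C\theta^p,\qquad
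E\big[S_{\theta,\xi}(t,x)^{-p}\big]\le C .
\]
The first bound is Burkholder's inequality applied to (\ref{mild}). The second is
Theorem \ref{neg} with $\mu=\delta_\xi$ and the time origin moved to $\theta$,
since $t-\theta\ge t/2$ and $G_{t-\theta}(x,\xi)$ is bounded away from zero on this
rectangle.

Let $0<\varepsilon\le\varepsilon_0$ and $R_\varepsilon=(0,\varepsilon]\times I$.
By (\ref{factor}) and Markov's inequality, for almost every
$(\theta,\xi)\in R_\varepsilon$,
\begin{align*}
P\big(|D_{\theta,\xi}u(t,x)|<\delta\varepsilon\big)
&\le P\big(|u(\theta,\xi)-m(\theta,\xi)|>\delta\big)
+P\big(S_{\theta,\xi}(t,x)<\varepsilon\big)\\
&\le C\varepsilon^p .
\end{align*}
Let $A_\varepsilon$ be the random set of points of $R_\varepsilon$ at which
$|D_{\theta,\xi}u(t,x)|<\delta\varepsilon$. By Fubini's theorem its area satisfies
$E|A_\varepsilon|\le C\varepsilon^p|R_\varepsilon|$. On the other hand,
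$\|Du(t,x)\|^2\ge\delta^2\varepsilon^2(|R_\varepsilon|-|A_\varepsilon|)$. Hence
\[
P\Big(\|Du(t,x)\|^2<\tfrac12\delta^2|I|\,\varepsilon^3\Big)
\le P\Big(|A_\varepsilon|>\tfrac12|R_\varepsilon|\Big)\le2C\varepsilon^p .
\]
Since $p$ is arbitrary, $\|Du(t,x)\|$ has negative moments of all orders, and
Theorem \ref{crit} applies.
\end{proof}

\end{document}
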